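\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand\bR{{\mathbb R}}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\tr{\operatorname{tr}}
\newcommand\tX{\widetilde X}
\newcommand\HS{{\mathrm{HS}}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large Sharp lower bounds on restricted eigenvalues of a sample covariance matrix.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the minimum of the quadratic form of a sample covariance matrix over an arbitrary set of directions, with the dimension proportional to the sample size. For every isotropic vector with uniformly integrable squared marginals, this minimum is asymptotically the same as for a Gaussian mixture that does not depend on the set. We also find necessary and sufficient conditions for Gordon's lower bound to hold on all sets.
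\end{abstract}

\begin{center}
{\bf Keywords:} Covariance matrices; Restricted eigenvalues; Least squares; Universality.
\end{center}

\section{Introduction}
The accuracy of a constrained or penalised least squares estimator depends on how small the sample quadratic form can be on a given set of directions (see \cite{O,OT}). Our subject is the first order behaviour of this quantity.

Let $X_p$ be an isotropic vector in $\bR^p$, that is, $\e X_pX_p^\top=I_p$. It need not be centred. Given independent copies $X_{p1},\ldots,X_{pn}$ of $X_p$ and a non-empty subset $T$ of the unit sphere $S^{p-1}$, define the restricted eigenvalue
\[\lambda_T(X_p)=\inf_{v\in T}\frac1n\sum_{k=1}^n(X_{pk},v)^2.\]
For $T=S^{p-1}$ it is the smallest eigenvalue of the sample covariance matrix. Srivastava and Vershynin \cite{SV}, Oliveira \cite{O}, Koltchinskii and Mendelson \cite{KM} and Yaskov \cite{Y14} bounded it from below using one-dimensional marginals only. The exact Bai--Yin limit was obtained under weak assumptions in \cite{T,CT,Y16a}.

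For a general set, the benchmark is Gordon's theorem \cite{G}. If $g$ is a standard Gaussian vector in $\bR^p$ and $w(T)=\e\sup_{v\in T}(g,v)$, then
\begin{equation}\label{gordon}
\e\sqrt{n\lambda_T(g)}\geqslant \sqrt n-1-w(T).
\end{equation}
This inequality underlies the precise analysis of convex recovery and regularised regression \cite{ALMT,TOH}. Oymak and Tropp \cite{OT} extended it, with an error $o(\sqrt p)$, to independent symmetric coordinates with more than four moments. Han and Shen \cite{HS} treated regularised regression with independent entries. For dependent coordinates, Abbasi, Salehi and Hassibi \cite{ASH} considered convex recovery under a variance condition on quadratic forms. Other results assume or verify that the marginals $(X_p,v)$ are nearly Gaussian on the parameter set \cite{HL,MS}, possibly given a class label \cite{D}, or deal with particular quadratic features \cite{W,KS}. On the negative side, a small-ball condition alone gives no bound in terms of $w(T)$ when the dimension is unrestricted \cite{Fu,Z}.

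We prove that, for $p$ proportional to $n$, the condition on truncated marginals from \cite{Y14} is enough to reduce every restricted eigenvalue to the case of a Gaussian mixture. The coordinates may be dependent, the marginals may be far from Gaussian, and the set may be non-convex. We then characterise the isotropic vectors that obey Gordon's bound. The criterion involves the concentration of quadratic forms, as does Yaskov's criterion for the Marchenko--Pastur law \cite{Y16b}. The main new tool is a partition of the unit ball into $e^{o(p)}$ cells, on each of which the process $v\mapsto(X_p,v)$ is nearly Gaussian up to a common random shift.

\section{Main results}
Throughout, $n=n(p)$ and $p/n\to y\in(0,\infty)$, where $p\to\infty$ along any fixed set of integers. We write $\|\cdot\|$ for the Euclidean and operator norms, and $B_p$ for the unit ball. The letters $g,g'$ denote standard Gaussian vectors in $\bR^p$, independent of everything else. For a non-empty $T\subset B_p$, a function $h:T\to\bR$ bounded from below and a continuous loss $\ell\geqslant0$, set
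\[\Lambda^\ell_{T,h}(X_p)=\inf_{v\in T}\Big\{\frac1n\sum_{k=1}^n\ell\big((X_{pk},v)\big)+h(v)\Big\}.\]
The superscript is omitted when $\ell(t)=t^2$, so that $\lambda_T=\Lambda_{T,0}$. Following \cite{Y14}, let $c_p(a)=\inf_{\|v\|=1}\e\min\{(X_p,v)^2,a\}$. The squared marginals are uniformly integrable exactly when
\begin{equation}\label{U}
\lim_{a\to\infty}\inf_pc_p(a)=1.\tag{U}
\end{equation}
A bound on their moments of any order greater than one implies \eqref{U}.

A {\it label} is a random variable $Y_p$, defined jointly with $X_p$, which takes values $1,\ldots,K_p$ with positive probabilities. Put $\Sigma_j=\e(X_pX_p^\top\,|\,Y_p=j)$ and
\[\tX_p=\Sigma_{Y_p}^{1/2}g,\qquad
\Delta_p(Y_p)=\frac1p\sup_{A=A^\top,\ \|A\|\leqslant1}\e\big|X_p^\top AX_p-\tr(A\Sigma_{Y_p})\big|.\]
Thus $\tX_p$ is an isotropic mixture of $K_p$ centred Gaussian vectors. Labels are {\it admissible} if $K_p\leqslant1+\log p$ and $\Delta_p(Y_p)\to0$. For a constant label we have $\tX_p=g$, and we write $\Delta_p$ instead of $\Delta_p(Y_p)$.

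\begin{theorem}\label{t1}
Let $X_p$ be isotropic vectors satisfying \eqref{U}. Then admissible labels exist, and $K_p$ may be taken to grow arbitrarily slowly. For any admissible labels,
\[\sup_{T,h}\,\e\big|\Lambda_{T,h}(X_p)-\e\Lambda_{T,h}(\tX_p)\big|\to0.\]
Moreover, for each $\varepsilon>0$ there is $c>0$ such that, for all large $p$ and all $T,h$,
\[\p\big(\Lambda_{T,h}(X_p)<\e\Lambda_{T,h}(\tX_p)-\varepsilon\big)\leqslant e^{-cn}.\]
\end{theorem}

\begin{theorem}\label{t2}
For isotropic vectors $X_p$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Condition \eqref{U} holds and $\Delta_p\to0$.
\item[\rm(ii)] For each $\varepsilon>0$ there is $c>0$ such that, for all large $p$ and all $T\subset S^{p-1}$,
\[|\e\lambda_T(X_p)-\e\lambda_T(g)|\leqslant\varepsilon\quad\text{and}\quad \p\big(\lambda_T(X_p)<\e\lambda_T(g)-\varepsilon\big)\leqslant e^{-cn}.\]
\item[\rm(iii)] For each $\varepsilon>0$ there is $c>0$ such that, for all large $p$ and all $T\subset S^{p-1}$,
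\[\p\Big(\lambda_T(X_p)<\big(1-w(T)/\sqrt n\big)_+^2-\varepsilon\Big)\leqslant e^{-cn}.\]
\end{itemize}
\end{theorem}

For losses other than the square, the shape of the marginals matters. The next theorem shows that nothing else does, once quadratic forms concentrate. It does not require \eqref{U}.

\begin{theorem}\label{t3}
Let $X_p$ and $X_p'$ be isotropic vectors, both with $\Delta_p\to0$, and let $T=T_p\subset B_p$. Then
\[\sup_h\,\e\big|\Lambda^\ell_{T,h}(X_p)-\e\Lambda^\ell_{T,h}(X_p')\big|\to0\]
for every Lipschitz loss $\ell\geqslant0$ if and only if
\begin{equation}\label{marg}
\sup_{v\in T}\big|\e e^{it(X_p,v)}-\e e^{it(X_p',v)}\big|\to0\quad\text{for all }t\in\bR.
\end{equation}
\end{theorem}

These theorems rest on the following decomposition.

\begin{proposition}\label{p1}
Let $X_p$ be isotropic vectors with admissible labels $Y_p$. There are partitions of $B_p$ into $e^{o(p)}$ cells $C$, and centres $m_C\in B_p$, with the following property. Put
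\[V_C(v)=(X_p,m_C)+(\Sigma_{Y_p}^{1/2}g',v-m_C).\]
Then, for each $d\geqslant1$ and each bounded continuous $\varphi:\bR^d\to\bR$,
\[\sup_C\sup_{v_1,\ldots,v_d\in C}\big|\e\varphi\big((X_p,v_1),\ldots,(X_p,v_d)\big)-\e\varphi\big(V_C(v_1),\ldots,V_C(v_d)\big)\big|\to0.\]
If two such sequences of vectors share the labels and the matrices $\Sigma_j$, then the same cells and centres can be used for both.
\end{proposition}

\section{Applications}
We begin with three classes of distributions covered by Theorem \ref{t2}.

\begin{corollary}\label{c1}
Statements {\rm(i)--(iii)} hold in each of the following cases:
\begin{itemize}
\item[\rm(a)] the coordinates of $X_p$ are independent copies of a fixed variable with mean $0$ and variance $1$;
\item[\rm(b)] $X_p$ is centred, isotropic and log-concave;
\item[\rm(c)] $X_p=x\otimes x'$, where $x$ and $x'$ are independent and isotropic, their marginals have uniformly bounded fourth moments, and both factors satisfy $\Delta\to0$.
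\end{itemize}
\end{corollary}

Case (a) gives the conclusion of \cite{OT} on restricted singular values under a second moment and without symmetry. Case (c) includes rank-one measurements of a matrix. The marginals there are far from Gaussian in all directions of small rank.

\begin{corollary}\label{c2}
Assume {\rm(i)}. Let $f:\bR^p\to\bR$ be convex and $\beta\in\bR^p$. Let $T\neq\varnothing$ be the set of unit vectors in the closed cone generated by $\{\theta-\beta:f(\theta)\leqslant f(\beta)\}$. If $\limsup w(T)^2/n<1$, then, for some $c>0$ and all large $p$, with probability at least $1-e^{-cn}$ the vector $\beta$ is the only minimiser of $f(\theta)$ subject to
\[(X_{pk},\theta)=(X_{pk},\beta),\quad 1\leqslant k\leqslant n.\]
If $\liminf w(T)^2/n>1$, then $\lambda_T(X_p)\to0$ in probability.
\end{corollary}

In particular, $\ell_1$ minimisation with log-concave measurements succeeds up to the Gaussian threshold. So does nuclear norm minimisation with rank-one measurements.

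The next corollary concerns least squares. Its noise only has to be uncorrelated with the design, so the linear model may be misspecified.

\begin{corollary}\label{c3}
Let $X_p$ satisfy {\rm(i)}, let $(X_p^\top,\zeta_p)^\top$ be isotropic in $\bR^{p+1}$, and let $\zeta_p^2$ be uniformly integrable. Fix $R>0$. Suppose that $|\sigma|\leqslant R$ and that $\Theta\subset\bR^p$ lies within distance $R$ of $\beta$. For any penalty $h$ bounded from below, put
\[L(\Theta)=\inf_{\theta\in\Theta}\Big\{\frac1n\sum_{k=1}^n\big((X_{pk},\beta-\theta)+\sigma\zeta_{pk}\big)^2+h(\theta)\Big\},\]
where $(X_{pk},\zeta_{pk})$ are independent copies of the pair. Let $\bar L(\Theta)$ be the expectation of this quantity for independent standard Gaussian design and noise. Then $\e|L(\Theta)-\bar L(\Theta)|\to0$. If $\Theta_0\subset\Theta$ and $\liminf(\bar L(\Theta\setminus\Theta_0)-\bar L(\Theta))>0$, then all minimisers lie in $\Theta_0$ with probability tending to one.
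\end{corollary}

Here $\Theta$ and $h$ are arbitrary, so best subset selection and discrete parameter sets are allowed. Theorem \ref{t3} plays the same role for classification. Indeed, multiplying $X_p$ by a response with values $\pm1$ affects neither isotropy nor $\Delta_p$, however the response depends on $X_p$.

\begin{remark}{\normalfont
Mixtures cannot be avoided in Theorem \ref{t1}. Let $y<1$, and let $X_p$ be $\sqrt2$ times a standard Gaussian vector on one of two orthogonal subspaces of dimension $p/2$, chosen by a fair coin. If $T$ is the unit sphere of the first subspace, then $\lambda_T(X_p)\to(1-\sqrt y)^2$, whereas $\lambda_T(g)\to(1-\sqrt{y/2})^2$. We also note two limitations. Our results are asymptotic and give no rate of convergence, and they say nothing about $p/n\to\infty$.}
\end{remark}

\section{Proofs}
We omit the index $p$ from $X_p,Y_p,K_p$ and write $\pi_j=\p(Y=j)$. Since $\sum_j\pi_j\Sigma_j=I_p$, we have $\|\pi_j\Sigma_j\|\leqslant1$ and $\e\|\Sigma_Y\|\leqslant K$. The bracket $(u,v)=\sum_iu_iv_i$ is kept bilinear on $\mathbb C^p$.

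For $u\in\bR^p$ and a real function $b$ on $\{1,\ldots,K\}$, let
\[N_b(u)=\e\, b(Y)(X-i\Sigma_Yu)e^{i(X,u)}\in\mathbb C^p.\]
This is the error in the Gaussian integration by parts formula, as in Stein's method. It vanishes for $X=\tX$. Given $R\geqslant1$, call $j$ {\it regular for $u$} if
\begin{equation}\label{reg}
\tr\Sigma_j\leqslant Rp,\qquad\|\Sigma_j\|\leqslant p^{1/4},\qquad(u,\Sigma_ju)\leqslant R.
\end{equation}
Let $\mathcal P_R$ consist of the pairs $(u,b)$ such that $\|u\|\leqslant R$, $b$ takes values in $\{-1,0,1\}$, and $b(j)=0$ unless $j$ is regular for $u$. Define a seminorm on $\bR^p$ by
\[\tn\xi_R=\sup_{(u,b)\in\mathcal P_R}|(N_b(u),\xi)|.\]
The central estimate says that the errors $N_b(u)$ form a set of small Gaussian width.

\begin{lemma}\label{l1}
We have $\tn\xi_R\leqslant(1+R)\|\xi\|$. If the labels are admissible, then $\e\tn g_R=o(\sqrt p)$ for each fixed $R$.
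\end{lemma}

The reason is that $N_b(u)$ can be recovered from a very noisy observation of $u$, which carries little information. A similar principle is used for locally decodable codes in \cite{KT}. We exploit it through Gaussian smoothing and the entropy inequality, as in \cite{O}. The idea of splitting a space according to a gradient of low complexity comes from nonlinear large deviations \cite{CD,E}.

Labels are supplied by the weak regularity argument of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{l2}
Under \eqref{U}, for each $\varepsilon>0$ there is $K(\varepsilon)$ such that every $X_p$ has a label with at most $K(\varepsilon)$ values and $\Delta_p(Y_p)\leqslant\varepsilon$.
\end{lemma}

Next, let $D$ be a finite set, $h:D\to\bR$, and let $U=(U(v))_{v\in D}$ be a random process with independent copies $U_1,\ldots,U_n$. Assume that each $\ell(U(v))$ is integrable. For $S\subset\{1,\ldots,n\}$, put
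\[\Psi_S(U)=\min_{v\in D}\Big\{\frac1n\sum_{k\notin S}\ell(U_k(v))+h(v)\Big\},\qquad\Psi=\Psi_\varnothing,\qquad\omega_U(a)=\max_{v\in D}\e\big(\ell(U(v))-a\big)_+.\]
The first of the next two lemmas uses a martingale with non-negative increments, in the spirit of \cite{Y14}. The second is Lindeberg's method at positive temperature, as in \cite{KoM,MS}.

\begin{lemma}\label{l3}
For all $a,\theta>0$ and all $S$,
\[\e\exp\big\{-\theta n\big(\Psi_S(U)-\e\Psi_S(U)+\omega_U(a)\big)\big\}\leqslant\exp\{n\theta^2a^2/8\}.\]
\end{lemma}

\begin{lemma}\label{l4}
Let $D,h$ and two processes $U,V$ depend on $p$, with $\log|D|=O(n)$. Suppose that $\sup_p(\omega_U(a)+\omega_V(a))\to0$ as $a\to\infty$. Suppose also that, for each $d$ and each bounded continuous $\varphi$,
\[\max_{v_1,\ldots,v_d\in D}\big|\e\varphi(U(v_1),\ldots,U(v_d))-\e\varphi(V(v_1),\ldots,V(v_d))\big|\to0.\]
Then $\e\Psi(U)-\e\Psi(V)\to0$.
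\end{lemma}

Finally, we need to discretise $T$ without any control of the largest eigenvalue. For $\eta\in(0,1)$, cover $B_p$ by at most $(3/\eta)^p$ balls of radius $\eta$. In each ball meeting $T$, pick a point of $T$ at which $h$ is within $\eta$ of its infimum over that part of $T$. Let $T^\eta\subset T$ be the set of chosen points.

\begin{lemma}\label{l5}
Let $X_p$ be isotropic. Assume either that $\ell$ is Lipschitz, or that $\ell(t)=t^2$ and \eqref{U} holds. Then
\[\lim_{\eta\to0}\,\limsup_{p\to\infty}\,\sup_{T,h}\big|\e\Lambda^\ell_{T^\eta,h}(X_p)-\e\Lambda^\ell_{T,h}(X_p)\big|=0.\]
\end{lemma}

All five lemmas are proved in the Appendix. We record two consequences of Lemma \ref{l3}. In both cases of Lemma \ref{l5},
\[\omega(a):=\sup_p\sup_{v\in B_p}\e\big(\ell((X_p,v))-a\big)_+\to0\quad\text{as }a\to\infty.\]
The variable $\Lambda=\Lambda^\ell_{T,h}(X)$ is a decreasing limit of minima over finite subsets of $T$, because the graph of $h$ is separable. By Fatou's lemma, the bound of Lemma \ref{l3} holds for $\Lambda$ with $\omega(a)$. Hence
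\begin{equation}\label{tail}
\p\big(\Lambda<\e\Lambda-\omega(a)-t\big)\leqslant e^{-2nt^2/a^2},\qquad\e|\Lambda-\e\Lambda|=2\e(\e\Lambda-\Lambda)_+\leqslant2\omega(a)+\frac{2a}{\sqrt n}.
\end{equation}
Now let $B_p$ be partitioned into $M=e^{o(p)}$ cells, and let $\mu$ be the least of the numbers $\e\Lambda^\ell_{C\cap T^\eta,h}(X)$ over the cells that meet $T^\eta$. Summing the bound of Lemma \ref{l3} over these cells and using Jensen's inequality, we get
\[\mu\geqslant\e\Lambda^\ell_{T^\eta,h}(X)\geqslant\mu-\omega(a)-\frac{\log M}{\theta n}-\frac{\theta a^2}8.\]
Let $p\to\infty$, then $\theta\to0$, then $a\to\infty$. It follows that, uniformly in $T$ and $h$,
\begin{equation}\label{cells}
\e\Lambda^\ell_{T^\eta,h}(X)=\min_C\e\Lambda^\ell_{C\cap T^\eta,h}(X)+o(1).
\end{equation}

\medskip\noindent{\bf Proof of Proposition \ref{p1}.}
Put $\tn\xi=\sum_{R=1}^\infty2^{-R}\tn\xi_R$. If there are two sequences of vectors, use the sum of their seminorms. By Lemma \ref{l1} and dominated convergence, $r:=1+2\e\tn g=o(\sqrt p)$. Choose $\delta=\delta_p\to0$ such that $\delta\geqslant1/\log p$ and $r=o(\delta\sqrt p)$.

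{\it Step 1: a covering.} We use the dual Sudakov argument \cite[Section 3.3]{LT}. The symmetric set $Q=\{x:\tn x\leqslant r\}$ has Gaussian measure at least $1/2$. If $v_1,\ldots,v_M\in B_p$ are more than $\delta$ apart in $\tn\cdot$, then the sets $Q+2rv_l/\delta$ are disjoint. Each has Gaussian measure at least $\frac12e^{-2r^2/\delta^2}$, so $M\leqslant2e^{2r^2/\delta^2}$. Therefore $B_p$ splits into $e^{o(p)}$ sets of $\tn\cdot$-diameter at most $2\delta$.

{\it Step 2: the centres.} Let $C$ be one of these sets, and let $m$ be the point of least Euclidean norm in its closed convex hull. The $K$ functions $v\mapsto\pi_j(v,\Sigma_jm)$ take values in $[-1,1]$. Split $C$ into at most $(1+2K/\delta)^K$ parts on which each of them oscillates by at most $\delta/K$.

Let $C'$ be a part and $m'$ the point of least norm in its closed convex hull. Then $\|m'\|^2\geqslant\|m\|^2+\|m'-m\|^2$. If $\|m'-m\|\leqslant\delta$, declare $C'$ a cell with centre $m'$. For $v\in C'$, the Cauchy--Schwarz inequality gives
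\[\e|(v-m',\Sigma_Ym')|\leqslant\e|(v-m',\Sigma_Ym)|+\|v-m'\|\,\|m'-m\|\leqslant3\delta.\]
Otherwise, split $C'$ in the same way. The squared norm of the centre then grows by more than $\delta^2$, so the depth of this procedure is at most $1+\delta^{-2}$. The total number of cells is still $e^{o(p)}$. Every cell $C$ satisfies
\begin{equation}\label{cell}
\tn{v-m_C}\leqslant2\delta,\qquad\e|(v-m_C,\Sigma_Ym_C)|\leqslant3\delta,\qquad v\in C.
\end{equation}

{\it Step 3: characteristic functions.} Fix $t_1,\ldots,t_d\in\bR$, put $\tau=3\sum_l|t_l|$ and take an integer $R\geqslant\max\{\tau,1\}$. For $v_1,\ldots,v_d\in C$ and $m=m_C$, set
\[u_0=\sum_lt_lm,\qquad\xi=\sum_lt_l(v_l-m),\qquad u_s=u_0+s\xi,\quad0\leqslant s\leqslant1.\]
Then $\|u_s\|\leqslant\tau$ and $u_1=\sum_lt_lv_l$. Write
\[q_j(u)=(u,\Sigma_ju),\qquad\psi_j(u)=\e(e^{i(X,u)}|Y=j),\qquad\nu_j(u)=\e\big((X-i\Sigma_ju)e^{i(X,u)}\big|Y=j\big).\]
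Direct differentiation gives
\begin{equation}\label{ode}
\frac d{ds}\Big(\psi_j(u_s)e^{q_j(u_s)/2}\Big)=i\,(\nu_j(u_s),\xi)\,e^{q_j(u_s)/2}.
\end{equation}
Let $J$ be the set of indices that are regular for both $u_0$ and $u_1$. By convexity, they are regular for every $u_s$. By Markov's inequality, $\p(Y\notin J)\leqslant(1+2\tau^2)/R+Kp^{-1/4}$. Choosing the signs $b(j)$ separately for the real and imaginary parts, we see that $\sum_{j\in J}\pi_j|(\nu_j(u_s),\xi)|\leqslant2\tn\xi_R$. Integration of \eqref{ode} yields
\[\sum_{j\in J}\pi_j\big|\psi_j(u_1)-\psi_j(u_0)e^{(q_j(u_0)-q_j(u_1))/2}\big|\leqslant2e^{R/2}\tn\xi_R.\]
The exponent on the left equals $-(u_0,\Sigma_j\xi)-q_j(\xi)/2$ and is at most $R/2$. By \eqref{cell}, $\e|(u_0,\Sigma_Y\xi)|\leqslant\tau^2\delta$ and $\tn\xi_R\leqslant2^R\tau\delta$. Consequently,
\[\big|\e e^{i(X,u_1)}-\e\psi_Y(u_0)e^{-q_Y(\xi)/2}\big|\leqslant e^{R/2}(2^{R+1}\tau+\tau^2)\delta+2\p(Y\notin J).\]
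Let $p\to\infty$ and then $R\to\infty$. The left-hand side tends to zero uniformly in $C,v_1,\ldots,v_d$. It is the difference of the characteristic functions of the two vectors in the statement. These vectors have bounded second moments, so they are tight. Passing to weakly convergent subsequences gives the claim for every bounded continuous $\varphi$.

\medskip\noindent{\bf Proof of Theorem \ref{t1}.}
The statement about labels follows from Lemma \ref{l2} if $\varepsilon$ tends to zero slowly enough.

Fix admissible labels. The variable $(\tX,v)^2$ is distributed as the product of $\e((X,v)^2|Y)$ and an independent $\chi_1^2$ variable. Hence $\tX$ satisfies \eqref{U}. Given $Y$, the variance of $\tX^\top A\tX$ is at most $2\|\Sigma_Y\|\tr\Sigma_Y$ when $\|A\|\leqslant1$. Therefore $\tX$ has $\Delta_p(Y)\leqslant\sqrt{2K/p}$, and the labels are admissible for $\tX$ too. Take a partition from Proposition \ref{p1} that serves both vectors.

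By \eqref{tail}, it suffices to compare the expectations of $\Lambda_{T,h}(X)$ and $\Lambda_{T,h}(\tX)$. By Lemma \ref{l5} and \eqref{cells}, it suffices to do so with $T$ replaced by $D=C\cap T^\eta$, for fixed $\eta$ and an arbitrary sequence of choices of $T,h,C$. Put $m=m_C$ and
\[V(v)=(X,m)+(\Sigma_Y^{1/2}g',v-m),\qquad\widetilde V(v)=(\tX,m)+(\Sigma_Y^{1/2}g',v-m).\]
Their squares are uniformly integrable. Proposition \ref{p1} and Lemma \ref{l4} give
\[\e\Lambda_{D,h}(X)=\e\Psi(V)+o(1),\qquad\e\Lambda_{D,h}(\tX)=\e\Psi(\widetilde V)+o(1).\]

To compare the right-hand sides, take independent copies $(X_k,\tX_k,Y_k,g_k')$ of $(X,\tX,Y,g')$. Let $\Gamma$ be the $n\times p$ matrix with rows $\Sigma_{Y_k}^{1/2}g_k'$. Put $x=((X_k,m))_{k\leqslant n}$ and $\tilde x=((\tX_k,m))_{k\leqslant n}$. Then $\Psi(V)=f(x)$ and $\Psi(\widetilde V)=f(\tilde x)$, where
\[f(x)=\min_{v\in D}\big\{n^{-1}\|x+\Gamma(v-m)\|^2+h(v)\big\}.\]
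Divide the coordinates into blocks $x^{(j)}$ according to the value $j$ of $Y_k$. Given the labels, $x$ and $\tilde x$, the law of $\Gamma$ is invariant under rotations of the rows within each block. So, without changing the expectations, we may replace $x$ and $\tilde x$ by vectors $z$ and $\tilde z$ with the same block norms, each block being a non-negative multiple of its first basis vector. Then
\[\|z-\tilde z\|^2\leqslant\sum_{j=1}^K\big|\|x^{(j)}\|^2-\|\tilde x^{(j)}\|^2\big|=\sum_{j=1}^K\Big|\sum_{k:\,Y_k=j}d_k\Big|,\qquad d_k=(X_k,m)^2-(\tX_k,m)^2.\]
We have $\e(d_k|Y_k)=0$. Truncate both squares at level $a$, and centre the two resulting parts of $d_k$ given $Y_k$. The bounded parts contribute at most $\sum_ja\sqrt{n\pi_j}\leqslant a\sqrt{nK}$ to the expectation. The other parts contribute at most $2n(\omega(a)+\tilde\omega(a))$, where $\tilde\omega$ refers to $\tX$. Thus $\e\|z-\tilde z\|^2=o(n)$.

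Let $v_0$ minimise $h$ on $D$, and let $\hat v$ attain $f(z)$. Then $\|z+\Gamma(\hat v-m)\|\leqslant\|z+\Gamma(v_0-m)\|$, whence
\[n\big(f(\tilde z)-f(z)\big)\leqslant2\|z-\tilde z\|\,\|z+\Gamma(v_0-m)\|+\|z-\tilde z\|^2.\]
Since $\e\|z+\Gamma(v_0-m)\|^2\leqslant5n$, we obtain $\e f(\tilde z)\leqslant\e f(z)+o(1)$. The reverse inequality follows by symmetry.

\medskip\noindent{\bf Proof of Theorem \ref{t2}.}
Theorem \ref{t1} with constant labels shows that (i) implies (ii). By \eqref{gordon}, $\e\lambda_T(g)\geqslant(1-w(T)/\sqrt n)_+^2-2/\sqrt n$, so (ii) implies (iii). Assume (iii).

We first prove \eqref{U}. Fix $\varepsilon\in(0,1/2)$ and the corresponding $c$, and choose $a$ with $1-1/a>e^{-c}$. Suppose that $\e\min\{(X,v)^2,a\}\leqslant1-2\varepsilon$ for a unit vector $v$. The event that $(X_{pk},v)^2\leqslant a$ for all $k$ has probability at least $(1-1/a)^n$. Given this event, $\lambda_{\{v\}}(X)$ has mean at most $1-2\varepsilon$. By Markov's inequality,
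\[\p\big(\lambda_{\{v\}}(X)<1-\varepsilon\big)\geqslant\varepsilon(1-1/a)^n.\]
As $w(\{v\})=0$, this contradicts (iii) for large $p$. Hence $c_p(a)\geqslant1-2\varepsilon$ for all large $p$. Since $c_p(a)\to1$ as $a\to\infty$ for each single $p$, \eqref{U} follows.

We turn to $\Delta_p$. The positive and negative parts of a symmetric contraction are convex combinations of orthogonal projections. Therefore
\begin{equation}\label{proj}
\Delta_p\leqslant\frac2p\sup_P\e\big|\|PX\|^2-\tr P\big|,
\end{equation}
where $P$ runs over orthogonal projections. Take any sequence of them, with ranges $H$ and ranks $r$. We may assume that $r/n\to\kappa>0$, because the expectation in \eqref{proj} is at most $2r$. Let $A=n^{-1}\sum_k(PX_{pk})(PX_{pk})^\top$, viewed as an operator on $H$. Fix $z>0$, and let $s>0$ solve
\begin{equation}\label{mp}
zs+\frac s{1+s}=\kappa.
\end{equation}

Fix a unit vector $u\in H$, and write $v_\perp=v-(v,u)u$. The set of unit vectors $v\in H$ with $(l-1)\eta\leqslant\|v_\perp\|\leqslant l\eta$ has width at most $1+l\eta\sqrt r$. Apply (iii) to these finitely many sets, with $\eta$ small. For each $\varepsilon>0$, with probability tending to one uniformly in $u$, all unit vectors $v\in H$ satisfy
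\[(v,Av)+\varepsilon\geqslant(1-\sqrt\kappa\|v_\perp\|)_+^2\geqslant\frac1{1+s}-\frac\kappa s\|v_\perp\|^2=\frac\kappa s(v,u)^2-z.\]
Here we used \eqref{mp} and the inequality $1\leqslant(1+s)(1-x)_+^2+(1+1/s)x^2$ for $x\geqslant0$. Taking $v$ proportional to $(A+z+\varepsilon)^{-1}u$, we get $(u,(A+z+\varepsilon)^{-1}u)\leqslant s/\kappa$. Thus $(u,(A+z)^{-1}u)\leqslant s/\kappa+\varepsilon/z^2$. This form never exceeds $1/z$, so summation over an orthonormal basis of $H$ gives
\begin{equation}\label{trace}
\limsup n^{-1}\e\tr(A+z)^{-1}\leqslant s.
\end{equation}

Let $A'$ be $A$ with its last summand removed, and put $Q=n^{-1}(PX_{pn},(A'+z)^{-1}PX_{pn})$. By isotropy and interlacing, $s_n:=\e Q=n^{-1}\e\tr(A+z)^{-1}+o(1)$. The Sherman--Morrison formula gives
\[\e\frac Q{1+Q}=\frac1n\e\tr A(A+z)^{-1}=\kappa-zs_n+o(1).\]
By \eqref{mp} and \eqref{trace},
\[\e\frac{(Q-s_n)^2}{(1+s_n)^2(1+Q)}=\frac{s_n}{1+s_n}-\e\frac Q{1+Q}=zs_n+\frac{s_n}{1+s_n}-\kappa+o(1)\leqslant o(1).\]
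The Cauchy--Schwarz inequality now shows that $\e|Q-s_n|\to0$. The variable $n^{-1}\|PX_{pn}\|^2-zQ$ is non-negative, and its mean is at most $\e\tr A'/(zn)\leqslant r/(zn)$. Hence
\[\limsup n^{-1}\e\big|\|PX\|^2-r\big|\leqslant2\kappa/z.\]
Letting $z\to\infty$ and using \eqref{proj}, we conclude that $\Delta_p\to0$.

\medskip\noindent{\bf Proof of Theorem \ref{t3}.}
Assume \eqref{marg}. Take a partition from Proposition \ref{p1}, with constant labels, that serves both vectors. If $v\in C\cap T$, then
\[\e e^{it(X,v)}=\e e^{it(X,m_C)}\,e^{-t^2\|v-m_C\|^2/2}+o(1),\]
and the same holds for $X'$. The Gaussian factor is at least $e^{-2t^2}$. So \eqref{marg} gives $\e e^{it(X,m_C)}-\e e^{it(X',m_C)}\to0$, uniformly over the cells that meet $T$. The finite-dimensional characteristic functions of the processes $V_C$ built from $X$ and from $X'$ therefore differ by $o(1)$.

By Proposition \ref{p1} and tightness, the processes $(X,v)$ and $(X',v)$, $v\in C\cap T^\eta$, satisfy the last assumption of Lemma \ref{l4}. The assumption on $\omega$ holds because their losses are bounded in $L^2$. Lemma \ref{l4}, \eqref{cells}, Lemma \ref{l5} and \eqref{tail} give the result.

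Conversely, let $h$ vanish at one point $v\in T$ and equal $2$ elsewhere. For $\ell(x)=1+\cos tx$ or $\ell(x)=1+\sin tx$, the infimum is attained at $v$. Hence $\e\Lambda^\ell_{T,h}(X)=\e\ell((X,v))$, and \eqref{marg} follows.

\medskip\noindent{\bf Proof of Corollary \ref{c1}.}
In cases (a) and (b), Propositions 1.3 and 1.4 of \cite{CT} (arXiv numbering) give \eqref{U} and the following property. For each $\varepsilon>0$ there is $r_0$ such that $\p(|\|PX\|^2-r|>\varepsilon r)\leqslant\varepsilon$ for all $p$ and all orthogonal projections $P$ of rank $r\geqslant r_0$. Then
\[\e|\|PX\|^2-r|=2\e(r-\|PX\|^2)_+\leqslant4\varepsilon r+2r_0\]
for all ranks, and \eqref{proj} applies.

In case (c), let $L$ bound the fourth moments of the marginals. For a matrix $V$, conditioning and Minkowski's inequality give $\e(x,Vx')^4\leqslant L\e\|Vx'\|^4\leqslant L^2\|V\|_\HS^4$. This implies \eqref{U}. Let $p_1,p_2$ be the dimensions of $x,x'$, and let $\|A\|\leqslant1$. Given $x'$, the expression $X^\top AX$ is a quadratic form in $x$ whose matrix has norm at most $\|x'\|^2$. The trace of this matrix is a quadratic form in $x'$ whose matrix has norm at most $p_1$ and trace $\tr A$. Hence $\Delta_p\leqslant\Delta_{p_1}(x)+\Delta_{p_2}(x')\to0$.

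\medskip\noindent{\bf Proof of Corollary \ref{c2}.}
In the first case, (iii) shows that $\lambda_T(X)>0$ with the stated probability. This excludes any feasible $\theta\neq\beta$ with $f(\theta)\leqslant f(\beta)$.

For the second case we use Theorem I and Proposition 10.2 of \cite{ALMT}. They state that the kernel of an $n\times p$ Gaussian matrix meets the spherical part $T$ of a closed convex cone with probability at least $1-\varepsilon$, provided that $w(T)^2\geqslant n+C_\varepsilon\sqrt p$. Thus $\p(\lambda_T(g)=0)\to1$. By \eqref{tail}, $\e\lambda_T(g)\to0$, and (ii) completes the proof.

\medskip\noindent{\bf Proof of Corollary \ref{c3}.}
The extended vector satisfies \eqref{U}. The coordinate $\zeta_p$ changes a centred quadratic form of norm at most $1$ by at most $4$ in $L^1$, so the extended vector also has $\Delta\to0$. Apply Theorem \ref{t1} with constant labels to the points $(\beta-\theta,\sigma)/(\sqrt2R)\in B_{p+1}$ and the penalty $h/(2R^2)$. For the last claim, apply the first one to $\Theta$ and to $\Theta\setminus\Theta_0$.

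\section{Appendix}
{\bf Proof of Lemma \ref{l1}.}
Testing against complex unit vectors and using the Cauchy--Schwarz inequality, we see that every complex random variable $c$ satisfies
\begin{equation}\label{cs}
\|\e cX\|^2\leqslant\e|c|^2,\qquad\|\e c\,\Sigma_Yu\|^2\leqslant\e|c|^2(u,\Sigma_Yu).
\end{equation}
So $\|N_b(u)\|\leqslant1+\sqrt R\leqslant1+R$ on $\mathcal P_R$, which is the first claim.

Write $\Delta=\Delta_p(Y)$. Fix $\sigma>0$ and put
\[\rho=e^{-\sigma^2\|X\|^2/(2p)},\qquad\rho_j=e^{-\sigma^2\tr\Sigma_j/(2p)},\qquad b^\sigma(j)=b(j)/\rho_j,\qquad H_b=N_{b^\sigma}.\]
For $(u,b)\in\mathcal P_R$, we have $|b^\sigma|\leqslant M:=e^{\sigma^2R/2}$. Let $z$ be Gaussian with mean $0$ and covariance $\sigma^2I_p/p$, and let $\e_z$ denote integration over $z$. We claim that
\begin{equation}\label{noise}
\varepsilon_p:=\sup_{(u,b)\in\mathcal P_R}\e_z\|H_b(u+z)-N_b(u)\|\to0.
\end{equation}

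{\it The mean.} Since $\e_ze^{i(X,z)}=\rho$ and $\e_zze^{i(X,z)}=i\sigma^2\rho X/p$, we have
\[\e_zH_b(u+z)-N_b(u)=\e\,b^\sigma(Y)(\rho-\rho_Y)(X-i\Sigma_Yu)e^{i(X,u)}+\frac{\sigma^2}p\,\e\,b^\sigma(Y)\rho\,\Sigma_YXe^{i(X,u)}.\]
Taking $A=I_p$ in the definition of $\Delta$ gives $\e(\rho-\rho_Y)^2\leqslant\e|\rho-\rho_Y|\leqslant\sigma^2\Delta/2$. By \eqref{cs} and \eqref{reg}, the first term has norm at most $(1+\sqrt R)M\sigma\sqrt\Delta$. The second has norm at most $\sigma^2Mp^{-3/4}\e\|X\|\leqslant\sigma^2Mp^{-1/4}$.

{\it The variance.} The Jacobian matrix of $H_b$ at any $x\in\bR^p$ is
\[H_b'(x)=i\,\e\,b^\sigma(Y)e^{i(X,x)}(XX^\top-\Sigma_Y)+\sum_{j=1}^Kb^\sigma(j)\,\Sigma_jx\,\big(\e\,\mathbf 1_{\{Y=j\}}e^{i(X,x)}X\big)^\top.\]
If $c$ is real and $|c|\leqslant1$, then the symmetric matrix $B=\e c(XX^\top-\Sigma_Y)$ has $\|B\|\leqslant2$, and
\[\|B\|_\HS^2=\e\,c\big(X^\top BX-\tr(B\Sigma_Y)\big)\leqslant2p\Delta.\]
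Applying this to the real and imaginary parts, we bound the squared Hilbert--Schmidt norm of the first term by $4M^2p\Delta$. By \eqref{cs} and \eqref{reg}, the second term has Hilbert--Schmidt norm at most $KMp^{1/4}\|x\|$. The Gaussian Poincar\'e inequality yields
\[\e_z\|H_b(u+z)-\e_zH_b(u+z)\|^2\leqslant\frac{\sigma^2}p\e_z\|H_b'(u+z)\|_\HS^2\leqslant2\sigma^2M^2\Big(4\Delta+\frac{K^2(R^2+\sigma^2)}{\sqrt p}\Big).\]
This tends to zero, and \eqref{noise} follows.

{\it The width.} Let $\bar H_b(x)$ be the point nearest to $\operatorname{Re}H_b(x)$ in the ball of radius $1+R$. That ball contains $\operatorname{Re}N_b(u)$, so $\e_z\|\bar H_b(u+z)-\operatorname{Re}N_b(u)\|\leqslant\varepsilon_p$. The relative entropy of the law of $u+z$ with respect to that of $z$ is $p\|u\|^2/(2\sigma^2)$. By the Donsker--Varadhan inequality, for every $\theta>0$ and every value of $g$,
\begin{align*}
\theta(\operatorname{Re}N_b(u),g)&\leqslant\theta\varepsilon_p\|g\|+\e_z\,\theta(\bar H_b(u+z),g)\\
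&\leqslant\theta\varepsilon_p\|g\|+\frac{pR^2}{2\sigma^2}+\log\sum_{b'\in\{-1,0,1\}^K}\e_z\exp\{\theta(\bar H_{b'}(z),g)\}.
\end{align*}
The last line does not depend on $(u,b)$. By Jensen's inequality, the expectation in $g$ of the logarithm is at most $K\log3+\theta^2(1+R)^2/2$. Taking $\theta=\sqrt p/\sigma$, we obtain
\[\e\sup_{(u,b)\in\mathcal P_R}(\operatorname{Re}N_b(u),g)\leqslant\frac{(1+R)^2}\sigma\sqrt p+o(\sqrt p).\]
The same holds for the imaginary part, and $\mathcal P_R$ is invariant under $b\mapsto-b$. Hence $\limsup\e\tn g_R/\sqrt p\leqslant2(1+R)^2/\sigma$. It remains to let $\sigma\to\infty$.

\medskip\noindent{\bf Proof of Lemma \ref{l2}.}
Let $\omega(a)=1-\inf_pc_p(a)$, and let $X'$ be an independent copy of $X$. Write $F=(X,X')^2/p$ as $ZW$, where $Z=\|X'\|^2/p$ and $W=(X,X'/\|X'\|)^2$, with any fixed unit vector used if $X'=0$. Since $Z$ is an average of squared marginals, $\e(Z-a)_+\leqslant\omega(a)$. Also $\e(W|X')=1$ and $\e((W-a)_+|X')\leqslant\omega(a)$. The inequality
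\[(ZW-a^2)_+\leqslant(Z-a)_+W+Z(W-a)_+\]
thus gives $\e(F-a^2)_+\leqslant2\omega(a)$. Choose $a$ with $\omega(a)\leqslant\varepsilon^2/16$, and put $F_a=\min\{F,a^2\}$.

We consider labels that are functions of $X$; primes denote the same functions of $X'$. Define the energy of $Y$ as $\e[\e(F_a|Y,Y')^2]\in[0,a^4]$. Suppose that $\Delta_p(Y)>\varepsilon$. Then $\e|f-\e(f|Y)|>\varepsilon$ for some $f=X^\top AX/p$ with $\|A\|\leqslant1$. Let $\chi\in\{-1,1\}$ be the sign of $f-\e(f|Y)$, and put $b=\chi-\e(\chi|Y)$. Then $|b|\leqslant2$, $\e b^2\leqslant1$ and
\[\varepsilon<\e bf\leqslant p^{-1/2}\|\e bXX^\top\|_\HS=(\e bb'F)^{1/2}.\]
Hence $\e bb'F_a>\varepsilon^2/2$. The variable $b$ is a function of the new label $Y_+=(Y,\chi)$, and $\e(bb'|Y,Y')=0$. Therefore
\[\e\,bb'\big(\e(F_a|Y_+,Y_+')-\e(F_a|Y,Y')\big)>\varepsilon^2/2.\]
By the Cauchy--Schwarz inequality, the energy of $Y_+$ exceeds that of $Y$ by more than $\varepsilon^4/4$. Starting from a constant label, we reach $\Delta_p(Y)\leqslant\varepsilon$ in at most $4a^4/\varepsilon^4$ steps. Each step at most doubles the number of values.

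\medskip\noindent{\bf Proof of Lemma \ref{l3}.}
Let $\e_k$ denote expectation given $U_1,\ldots,U_k$. For $k\notin S$, let $v_k$ be the first point, in a fixed ordering of $D$, that attains $\Psi_{S\cup\{k\}}$. It is independent of $U_k$, and
\[0\leqslant n(\Psi_S-\Psi_{S\cup\{k\}})\leqslant\ell(U_k(v_k)).\]
Put $Z_k=n\e_k(\Psi_S-\Psi_{S\cup\{k\}})\geqslant0$. Since $\e_k\Psi_{S\cup\{k\}}=\e_{k-1}\Psi_{S\cup\{k\}}$, we have
\[n(\Psi_S-\e\Psi_S)=\sum_{k\notin S}(Z_k-\e_{k-1}Z_k).\]
By Jensen's inequality, $\e_{k-1}(Z_k-a)_+\leqslant\omega_U(a)$. With $\bar Z_k=\min\{Z_k,a\}\in[0,a]$, this gives
\[n(\Psi_S-\e\Psi_S+\omega_U(a))\geqslant\sum_{k\notin S}(\bar Z_k-\e_{k-1}\bar Z_k).\]
Hoeffding's lemma, applied conditionally to each summand, completes the proof.

\medskip\noindent{\bf Proof of Lemma \ref{l4}.}
Let $\log|D|\leqslant Ln$, fix $\theta>0$ and put
\[F(U)=-\frac1{\theta n}\log\sum_{v\in D}\exp\Big\{-\theta\sum_{k=1}^n\ell(U_k(v))-\theta nh(v)\Big\}.\]
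Then $\Psi(U)-L/\theta\leqslant F(U)\leqslant\Psi(U)$. Replace $U_k$ by $V_k$ for one index at a time, conditioning on the other $n-1$ processes. This yields
\[|\e F(U)-\e F(V)|\leqslant\frac1\theta\sup_\nu|\e\log W_U-\e\log W_V|,\qquad W_U=\sum_{v\in D}\nu(v)e^{-\theta\ell(U(v))},\]
where $\nu$ runs over probability measures on $D$.

Both $W_U$ and $W_V$ lie in $(0,1]$. Expanding their powers and using the assumption, we get $\e W_U^d-\e W_V^d\to0$ for each $d$, uniformly in $\nu$. By the Weierstrass theorem, the same holds with $x^d$ replaced by the continuous function $\min\{-\log x,\theta a\}$. By Jensen's inequality,
\[\e(-\log W_U-\theta a)_+\leqslant\e\Big(\theta\sum_v\nu(v)\ell(U(v))-\theta a\Big)_+\leqslant\theta\omega_U(a),\]
and likewise for $V$. Hence
\[\limsup|\e\Psi(U)-\e\Psi(V)|\leqslant L/\theta+\sup_p(\omega_U(a)+\omega_V(a)).\]
Let $a\to\infty$ and $\theta\to\infty$.

\medskip\noindent{\bf Proof of Lemma \ref{l5}.}
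Clearly $\Lambda^\ell_{T^\eta,h}\geqslant\Lambda^\ell_{T,h}$. Every $v\in T$ has a point $v'\in T^\eta$ with $\|v-v'\|\leqslant2\eta$ and $h(v')\leqslant h(v)+\eta$. Symmetrisation and contraction \cite{LT} give
\[\e\sup_{\|u\|\leqslant1}\frac1n\sum_{k=1}^n|(X_{pk},u)|\leqslant1+2\sqrt{p/n}.\]
If $\ell$ is $L$-Lipschitz, it follows that
\begin{equation}\label{net}
\e\Lambda^\ell_{T^\eta,h}\leqslant\e\Lambda^\ell_{T,h}+\eta+2\eta L\big(1+2\sqrt{p/n}\big).
\end{equation}
This settles the first case.

In the second case, let $\ell_b(t)=\min\{t^2,b\}$ with $b>1$. Define $\Psi_S$ using $D=T^\eta$, $U(v)=(X,v)$ and the square loss. Then
\[\Lambda^{\ell_b}_{T^\eta,h}=\min_S\big(\Psi_S+b|S|/n\big).\]
A minimiser of $\Psi_S$ is independent of the observations in $S$, so $\e\Psi\leqslant\e\Psi_S+|S|/n$. By Lemma \ref{l3},
\[\e\exp\big\{-\theta n\big(\Lambda^{\ell_b}_{T^\eta,h}-\e\Psi+\omega(a)\big)\big\}\leqslant e^{n\theta^2a^2/8}\sum_Se^{-\theta(b-1)|S|}=e^{n\theta^2a^2/8}\big(1+e^{-\theta(b-1)}\big)^n.\]
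Jensen's inequality gives
\[\e\Lambda_{T^\eta,h}=\e\Psi\leqslant\e\Lambda^{\ell_b}_{T^\eta,h}+\omega(a)+\theta a^2/8+\theta^{-1}e^{-\theta(b-1)}.\]
Now apply \eqref{net} to $\ell_b$, with $L=2\sqrt b$, and use $\Lambda^{\ell_b}_{T,h}\leqslant\Lambda_{T,h}$. The lemma follows on letting $p\to\infty$, $\eta\to0$, $b\to\infty$, $\theta\to0$ and $a\to\infty$, in this order.

\begin{thebibliography}{99}
\bibitem{ASH} Abbasi, E., Salehi, F., Hassibi, B.: Universality in learning from linear measurements. {\it Adv. Neural Inf. Process. Syst.} 32 (2019).
\bibitem{ALMT} Amelunxen, D., Lotz, M., McCoy, M.B., Tropp, J.A.: Living on the edge: phase transitions in convex programs with random data. {\it Inf. Inference} 3 (2014), 224--294.
\bibitem{CT} Chafa\"\i, D., Tikhomirov, K.: On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. {\it Probab. Theory Related Fields} 170 (2018), 847--889; arXiv:1509.02231.
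\bibitem{CD} Chatterjee, S., Dembo, A.: Nonlinear large deviations. {\it Adv. Math.} 299 (2016), 396--450.
\bibitem{D} Dandi, Y., Stephan, L., Krzakala, F., Loureiro, B., Zdeborov\'a, L.: Universality laws for Gaussian mixtures in generalized linear models. {\it Adv. Neural Inf. Process. Syst.} 36 (2023).
\bibitem{E} Eldan, R.: Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. {\it Geom. Funct. Anal.} 28 (2018), 1548--1596.
\bibitem{FK} Frieze, A., Kannan, R.: Quick approximation to matrices and applications. {\it Combinatorica} 19 (1999), 175--220.
\bibitem{Fu} Fu, S., Xu, H., Zhang, Q., Tao, D.: Restricted eigenvalues beyond Gaussian width: threshold occupancy under heavy tails. arXiv:2609.03504.
\bibitem{G} Gordon, Y.: On Milman's inequality and random subspaces which escape through a mesh in $\bR^n$. {\it Lecture Notes in Math.} 1317 (1988), 84--106.
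\bibitem{HS} Han, Q., Shen, Y.: Universality of regularized regression estimators in high dimensions. {\it Ann. Statist.} 51 (2023), 1799--1823.
\bibitem{HL} Hu, H., Lu, Y.M.: Universality laws for high-dimensional learning with random features. {\it IEEE Trans. Inform. Theory} 69 (2023), 1932--1964.
\bibitem{KT} Katz, J., Trevisan, L.: On the efficiency of local decoding procedures for error-correcting codes. {\it Proc. STOC} (2000), 80--86.
\bibitem{KS} Koehler, F., Sohn, Y.: Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372.
\bibitem{KM} Koltchinskii, V., Mendelson, S.: Bounding the smallest singular value of a random matrix without concentration. {\it Int. Math. Res. Not.} (2015), 12991--13008.
\bibitem{KoM} Korada, S.B., Montanari, A.: Applications of the Lindeberg principle in communications and statistical learning. {\it IEEE Trans. Inform. Theory} 57 (2011), 2440--2450.
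\bibitem{LT} Ledoux, M., Talagrand, M.: {\it Probability in Banach Spaces.} Springer, 1991.
\bibitem{MS} Montanari, A., Saeed, B.: Universality of empirical risk minimization. {\it Proc. COLT} (2022).
\bibitem{O} Oliveira, R.I.: The lower tail of random quadratic forms with applications to ordinary least squares. {\it Probab. Theory Related Fields} 166 (2016), 1175--1194.
\bibitem{OT} Oymak, S., Tropp, J.A.: Universality laws for randomized dimension reduction, with applications. {\it Inf. Inference} 7 (2018), 337--446.
\bibitem{SV} Srivastava, N., Vershynin, R.: Covariance estimation for distributions with $2+\varepsilon$ moments. {\it Ann. Probab.} 41 (2013), 3081--3111.
\bibitem{TOH} Thrampoulidis, C., Oymak, S., Hassibi, B.: Regularized linear regression: a precise analysis of the estimation error. {\it Proc. COLT} (2015).
\bibitem{T} Tikhomirov, K.: The limit of the smallest singular value of random matrices with i.i.d.\ entries. {\it Adv. Math.} 284 (2015), 1--20.
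\bibitem{W} Wen, G.G., Hu, H., Lu, Y.M., Fan, Z., Misiakiewicz, T.: When does Gaussian equivalence fail and how to fix it: non-universal behavior of random features with quadratic scaling. Preprint, 2025.
\bibitem{Y14} Yaskov, P.: Lower bounds on the smallest eigenvalue of a sample covariance matrix. {\it Electron. Commun. Probab.} 19 (2014), no.~83.
\bibitem{Y16a} Yaskov, P.: Controlling the least eigenvalue of a random Gram matrix. {\it Linear Algebra Appl.} 504 (2016), 108--123.
\bibitem{Y16b} Yaskov, P.: Necessary and sufficient conditions for the Marchenko--Pastur theorem. {\it Electron. Commun. Probab.} 21 (2016), no.~73.
\bibitem{Z} Zhao, J.: Small-ball marginals do not control restricted eigenvalues by Euclidean Gaussian width. arXiv:2609.11795.
\end{thebibliography}

\end{document}
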